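\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sn}{\mathsf n}
\newcommand{\sd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title{From agents to the noisy intention field:\\ Edwards--Wilkinson limit and logarithmic correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
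\maketitle

\begin{abstract}
We study the opinion model of Bouchaud, Borghesi and Jensen, a noisy Deffuant--Weisbuch dynamics on a lattice of cities. First, we show that its kinetic equation has a sharp phase transition. Below a critical noise $\Sigma_c$, every solution with finite variance and entropy converges to a Gaussian, while at and above $\Sigma_c$ opinions disperse. Next, we start from the agents themselves, with independent Gaussian opinions. In every dimension and for every noise $\Sigma<\Sigma_c$, we prove that the field of mean opinions converges to the Edwards--Wilkinson equation. In dimension two its correlations are logarithmic at all distances, with an explicit prefactor. The population $N$ of a city and the side $L$ of the lattice tend to infinity together, with $N\ge L^{A\Sigma/\Sigma_c}$ and $A$ depending only on the dimension. The proof rests on a hidden detailed balance and on a Boltzmann--Gibbs principle that uses no invariant measure of the agent system.
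\end{abstract}

\noindent{\bf Key words:} opinion formation; Deffuant--Weisbuch model; phase transition; non-equilibrium fluctuations; Edwards--Wilkinson equation; Gaussian free field.

\medskip
\noindent{\bf AMS Subject classification:} 60K35, 60H15, 82C22, 82C26, 82C40, 91D30.

\section{Introduction}

This article derives a noisy diffusion equation, and the long-range correlations it produces, from a model of interacting voters. In election data, the correlation between the turnouts of two towns decays like the logarithm of their distance \cite{BB,BRB,FG}. Borghesi and Bouchaud \cite{BB} conjectured that this reflects a collective field obeying the Edwards--Wilkinson equation \cite{EW}. Bouchaud, Borghesi and Jensen \cite{BBJ} proposed an agent-based model for this \emph{intention field}. From a formal expansion and simulations they predicted a transition between cohesion and dissension, a noisy diffusion equation in the cohesive phase, and logarithmic correlations. We prove these three predictions, the last two for large cities on a periodic lattice.

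Our starting point is the work of Degond, Liu, Merino-Aceituno and Tardiveau \cite{DLMT}. They pass to infinitely many agents and make a grazing collision approximation. Assuming that all equilibria are Gaussian, they then derive formally a deterministic diffusion equation for the field. The noise, which is the cause of the correlations, is lost in the first of these steps. We therefore keep the number of agents finite, and we make no grazing approximation.

\bigskip
The model is a noisy spatial version of that of Deffuant et al.\ \cite{DW}. Rigorous results on related models include mean-field limits \cite{CF,GGL}, their uniformity in time under a contraction condition \cite{ZM}, and the analysis of a limiting equation on a bounded opinion space \cite{CJLW}. We know of no earlier rigorous derivation of the Edwards--Wilkinson equation from a bounded confidence model.

The closest results come from statistical mechanics. The Edwards--Wilkinson equation describes equilibrium fluctuations of reversible interfaces \cite{GOS}. Jara and Landim \cite{JL} obtained it in dimension $d\le3$ from an exclusion process perturbed by a voter model, using the entropy method of \cite{JM}; see also \cite{LS}. These works rely on explicit invariant measures for the dominant part of the dynamics, and none is known here. Our scaling, with many neighbours per agent, resembles that of Ising--Kac models \cite{BPRS,MW}. Here, however, the local state is a whole distribution on the line, and agents with extreme opinions hardly interact, so the linearised dynamics has no spectral gap.

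Several of our tools are borrowed. The Boltzmann--Gibbs principle goes back to \cite{BR}, and our proof of it is in the spirit of the hierarchies of correlation functions in \cite{DP}. We handle the lack of a gap with a weak Poincar\'e inequality \cite{RW}, much as for soft potentials \cite{Ca}, and we use Davies' method \cite{Da} for spatial decay. The proof of dispersion adapts the idea of interaction Morawetz estimates \cite{CKSTT}.

\medskip
Section \ref{sec:disc} presents the model and discusses the main result, Theorem \ref{thm:main}. Section \ref{sec:hom} treats the homogeneous kinetic equation and its phase transition. Section \ref{sec:inhom} treats the agent system and ends with the statement and proof of the main theorem.

\section{Discussion of the main results}\label{sec:disc}

\subsection{Framework}\label{sec:frame}

Each site $\alpha$ of $(\Z/L\Z)^d$ is a city of $N$ agents, and agent $i$ has an opinion $x_i\in\R$. Let $J$ be a symmetric, finitely supported probability on $\Z^d$, positive on the unit vectors, with $\sum_zJ(z)\,z\otimes z=2D\,\mathrm{Id}$. We measure opinions in units of the confidence range $\zeta$ of \cite{BBJ,DLMT} and set $G(u)=e^{-u^2/2}$.

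Fix $\gamma\in(0,\frac12]$, $\Sigma>0$ and $\iota\in\{0,1\}$. Each ordered pair of distinct agents $(i,j)$, living in cities $\alpha$ and $\beta$, has encounters at rate
$$\frac{J(\beta-\alpha)\,G(x_i-x_j)}{(1+\iota)N}.$$
An encounter replaces $(x_i,x_j)$ by $(x_i+h,x_j+h_*)$, where
\begin{equation}\label{eq:rule}
h=\gamma(x_j-x_i)+\eta,\qquad h_*=\iota\big(\gamma(x_i-x_j)+\eta_*\big),
\end{equation}
and $\eta,\eta_*$ are fresh independent $\mathcal N(0,\Sigma^2)$ variables. The choice $\iota=1$ is the rule of \cite{BBJ}. The choice $\iota=0$ is the rule of \cite{DLMT} with the symmetric rate. The intention field $\varphi_\alpha(t)$ is the mean opinion of city $\alpha$.

We put $\Sigma_c^2=\gamma(1-\gamma)$ and $\kappa=\Sigma^2/\Sigma_c^2$. For $\kappa<1$, let $M$ be the centred Gaussian density of variance
$$\sigma^2=\frac{\kappa}{2(1-\kappa)}.$$
This equilibrium and the value $\Sigma_c$ were found in \cite{BBJ}. Theorem \ref{thm:phase} shows that the translates of $M$ attract all kinetic solutions with finite variance and entropy, however fragmented. It also shows that no cluster of opinions persists when $\kappa\ge1$.

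\subsection{Noisy diffusion of the intention field}

Let $\kappa<1$ and draw the initial opinions independently from $M$. Let $L\to\infty$ with
\begin{equation}\label{eq:NL}
N\ge L^{A\Sigma/\Sigma_c},
\end{equation}
where $A$ depends only on $d$. For a smooth function $\chi$ on $\R^d/\Z^d$, define
$$\Phi^L(t,\chi)=N^{1/2}L^{-1-d/2}\sum_\alpha\chi(\alpha/L)\,\varphi_\alpha(L^2t).$$
Theorem \ref{thm:main} states that $\Phi^L$ converges to the solution of
\begin{equation}\label{eq:EW}
\partial_t\Phi=C_s\,\Delta\Phi+\sqrt\Gamma\,\dot W,\qquad \Phi(0)=0,
\end{equation}
where $\dot W$ is space-time white noise and
\begin{equation}\label{eq:const}
C_s=c_0D,\qquad c_0=\gamma(1-\kappa)^{3/2},\qquad
\Gamma=\frac{\Sigma^2\sqrt{1-\kappa}}{(1-\gamma)^{1-\iota}}.
\end{equation}
Since $1-\kappa=(1+2\sigma^2)^{-1}$, the expression of $C_s$ in terms of $\sigma$ is the one obtained formally in \cite{DLMT}. It is thus exact for every $\gamma$. The two rules in \eqref{eq:rule} share their kinetic equation but produce different noise amplitudes.

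\begin{remark}[Size of the cities]
For small noise, \eqref{eq:NL} allows $N$ to be an arbitrarily small power of $L$. The nonlinear part of the flux between two cities is of order $1/N$, whereas its spatial average has to be $o(N^{-1/2}L^{-d/2})$. Linearisation is therefore not enough, and we have to prove cancellations between cities.

We expect that some polynomial lower bound on $N$ is necessary. Two agents with nearly the same extreme opinion keep meeting each other, and the pair can wander away from the rest of the population. We do not prove this necessity.
\end{remark}

\subsection{Logarithmic correlations}

Let $\bar\varphi$ be the average of $\varphi_\alpha$ over all cities. Up to normalisation, the quantity below is the correlation function measured in \cite{BB,BBJ}.

\begin{corollary}\label{cor:log}
In the setting of Theorem \ref{thm:main} with $d=2$, uniformly in $\alpha,\beta$ and in $L^2\le t\le L^3$,
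$$N\,\E\big[(\varphi_\alpha-\bar\varphi)(\varphi_\beta-\bar\varphi)\big](t)
=\frac{(1-\gamma)^\iota\,\sigma^2}{2\pi D}\,\log\frac{L}{1+|\alpha-\beta|}+O(1),$$
where $|\alpha-\beta|$ is the distance on the torus.
\end{corollary}

The logarithm extends from neighbouring cities to the size of the country. Its prefactor diverges at the phase transition.

\section{Rate model and phase transition}\label{sec:hom}

\subsection{Kinetic model and detailed balance}

For finite measures $f,g$, define $Q(f,g)$ by
$$\la Q(f,g),\psi\ra=\iint K_\psi(x,y)f(dx)g(dy),\quad
K_\psi(x,y)=G(x-y)\big[\E\psi(x+\gamma(y-x)+\eta)-\psi(x)\big].$$
The homogeneous kinetic equation of \cite{BBJ,DLMT} is
\begin{equation}\label{eq:kin}
\partial_tf=Q(f,f)=Q^+(f,f)-f\,(G*f).
\end{equation}
The gain term $Q^+$ is the convolution of a positive measure with the law of $\eta$. As $Q$ is a bounded bilinear map on $L^1$, each probability density generates a unique global solution made of probability densities. If the variance is finite, the mean is conserved and
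\begin{equation}\label{eq:var}
\frac d{dt}\int x^2f=\Sigma_c^2\iint\big(\kappa-(x-y)^2\big)G(x-y)f(x)f(y)\,dx\,dy\le\Sigma^2 .
\end{equation}

The operator $Q$ sees only one of the two partners. We may therefore pretend that they receive opposite noises, and this makes the encounter reversible. For $\kappa<1$, set
$$\theta=\frac{\sigma^2}{1+\sigma^2}=\frac\kappa{2-\kappa},\qquad \nu=G*M,\qquad
\bar\nu=\int\nu M=\sqrt{1-\kappa},\qquad m=\frac{\nu M}{\bar\nu}.$$
The collision frequency $\nu$ is a constant multiple of $M^\theta$, and $m$ is the centred Gaussian of variance $\sigma^2/(1+\theta)$.

\begin{lemma}[Detailed balance]\label{lem:db}
Let $\kappa<1$ and let $(X,Y)$ have density $G(x-y)M(x)M(y)/\bar\nu$. Put $X'=X+\gamma(Y-X)+\eta$ and $Y'=X+Y-X'$. Then $(X,Y,X',Y')$ has the same law as $(X',Y',X,Y)$ and as $(Y,X,Y',X')$. Its components have law $m$, and
\begin{gather*}
\mathrm{Corr}(X,Y)=\theta,\qquad\mathrm{Corr}(X,X')=r_1:=1-\gamma(1-\theta),\\
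\mathrm{Corr}(Y,X')=r_2:=\theta+\gamma(1-\theta).
\end{gather*}
In particular $Q(M,M)=0$.
\end{lemma}

\begin{proof}
The variables $X+Y$ and $X-Y$ are independent centred Gaussians of variances $2\sigma^2$ and $\kappa$. The sum is unchanged, and $X'-Y'=(1-2\gamma)(X-Y)+2\eta$ has variance $(1-2\gamma)^2\kappa+4\Sigma^2=\kappa$. The law of a centred Gaussian pair with equal variances is invariant under exchange and under change of sign. Applied to $(X-Y,X'-Y')$, this gives both symmetries. The correlations follow from the two variances and the definition of $X'$.
\end{proof}

\subsection{Consensus and dissension}

\begin{theorem}\label{thm:phase}
Let $f_t$ solve \eqref{eq:kin}, where $f_0$ is a probability density with mean $\varphi$ and finite variance.
\begin{itemize}
\item[i)] If $\Sigma<\Sigma_c$ and $\int f_0\log f_0<\infty$, then $f_t\to M(\cdot-\varphi)$ in $L^1$ as $t\to\infty$.
\item[ii)] If $\Sigma\ge\Sigma_c$, there is $C$ such that for all $t\ge1$,
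$$\frac1t\int_0^t\Big(\sup_x\int_x^{x+1}f_s\Big)^4ds\le Ct^{-1/4}.$$
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Consensus.} We may take $\varphi=0$. Put $\rho=f_t/M$. On compact subsets of $t>0$, Duhamel's formula gives $ce^{-x^2/\Sigma^2}\le f_t\le f_0+C$, and $Q^+$ is bounded. Hence $\int(f_t+Q^+)|\log\rho|$ is locally bounded in time. This justifies the following computation, which uses Lemma \ref{lem:db} and Pinsker's inequality:
$$\frac d{dt}\int f_t\log\rho=-\frac{\bar\nu}2\,\E\Big[\rho(X)\rho(Y)\log\frac{\rho(X)\rho(Y)}{\rho(X')\rho(Y')}\Big]\le-c\,\mathcal D(f_t)^2,$$
where $\mathcal D(f)=\E|\rho(X)\rho(Y)-\rho(X')\rho(Y')|$.

Let $\Pi_f$ be the image of $\bar\nu^{-1}G(x-y)f(dx)f(dy)\mathbb P(d\eta)$ in the variables $(x,y,x',y')$. Then $\mathcal D(f)$ is the total variation norm of the difference between $\Pi_f$ and its time reversal. So $\mathcal D$ is Lipschitz in $L^1$ and lower semicontinuous under weak convergence. Since $t\mapsto\mathcal D(f_t)$ is Lipschitz and square integrable, it tends to $0$.

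The entropy bound shows that the second moments are bounded and that any weak limit point $f_\infty$ is a centred probability density. Moreover $\mathcal D(f_\infty)=0$. As $(X+Y,X-Y,X'-Y')$ has a positive density, $\rho_\infty(x)\rho_\infty(y)$ is a.e.\ a function of $x+y$. Under $f_\infty\otimes f_\infty$, the difference $x-y$ is thus $\mathcal N(0,2\sigma^2)$ and independent of $x+y$. By the Kac--Bernstein theorem \cite[III.4]{Fe}, independent variables whose sum and difference are independent are Gaussian. So $f_\infty=M$, and $f_t\to M$ weakly.

It follows that $Q^+(f_t,f_t)\to\nu M$ in $L^1$ and that $G*f_t\to\nu$ locally uniformly. Also $\|Q(f_t,f_t)\|_{L^1}\le\mathcal D(f_t)\to0$. Hence $f_t\to M$ in $L^1_{\rm loc}$, and therefore in $L^1$.

\medskip\noindent
{\bf Dissension.} For $S\ge1$ let $V(x)=S\sqrt{S^2+x^2}-S^2$. Then $0\le V\le S|x|$, $V''=(1+x^2/S^2)^{-3/2}$ and $|V'''|\le C/S$. Put $U=V*f_t$ and $I=\int Uf_t$, so that $I'=2\la Q(f_t,f_t),U\ra$. We symmetrise in $(x,y)$, giving the partners opposite noises, and expand $U$ at the midpoint:
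$$I'\ge\Sigma_c^2\iint U''\Big(\frac{x+y}2\Big)\big(\kappa-(x-y)^2\big)G(x-y)f_t(x)f_t(y)\,dx\,dy-\frac CS .$$
Since $\kappa\ge1$, we have $(\kappa-u^2)G(u)\ge-G''(u)$. With $g(x)=e^{-x^2}$, the function $-G''(x-y)$ is a positive multiple of $\int g'(z-x)g'(z-y)\,dz$. Replacing the midpoint by $z$ in $U''$ costs $C/S$. Thus
$$I'\ge c\int U''|F'|^2dz-C/S,\qquad F=g*f_t.$$
Let $q=\max F=F(z_0)$. Since $\int F=\sqrt\pi$, the function $F$ falls below $q/2$ within distance $4/q$ of $z_0$. On that interval $\int|F'|^2\ge q^3/16$. If $q\ge1/S$, then on the same interval $V''(z-y)\ge c\,g(z_0-y)$ for all $y$, so $U''\ge cq$. In all cases $I'\ge cq^4-C/S$.

By \eqref{eq:var}, $0\le I(t)\le CS\sqrt{1+t}$. We integrate in time, choose $S=t^{1/4}$ and use $\int_x^{x+1}f_s\le Cq(s)$.
\end{proof}

\section{Agent system and continuum limit}\label{sec:inhom}

From now on $\kappa<1$, condition \eqref{eq:NL} holds and $L$ is large. Constants $c,C$ may depend on $d,J,\gamma,\Sigma$ and on the orders of derivatives, moments and polynomials under consideration. They never depend on $N$, $L$, times or frequencies. We write $\la x\ra=1+|x|$. The norms of $L^q(\mathbb P)$, $L^2(M)$ and $L^2(m)$ are denoted by $\|\cdot\|_q$, $\|\cdot\|_M$ and $\|\cdot\|_m$.

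\subsection{Scales}

With $A_1=6d+30$, set
$$T=L^3,\quad\delta=N^{-1/3},\quad\Lambda=N^{1/100},\quad\epsilon=(NL)^{-2d-12},\quad R=A_1\sigma\frac{\log(NL)}{\sqrt{\log N}}.$$
We distinguish two cases. In case (a), $\kappa\le1/A$ and we put $b=1$. In case (b), $\kappa>1/A$ and we put $b=1/(A\sigma^2)$.

By \eqref{eq:NL}, $\log L\le(A\sqrt\kappa)^{-1}\log N$. Moreover $\theta\le\sqrt\kappa$, and $\sigma^2\le\kappa$ in case (a). Hence in both cases $R\le C\sqrt{\log N}$ and
$$b\sigma^2\le1/A,\qquad bR^2\le4A_1^2A^{-1}\log N,\qquad T^\theta\le N^{3/A},\qquad e^{-R^2/16\sigma^2}\le\epsilon^2.$$
In case (b) we also have $T\le N^{3/\sqrt A}$. We fix $A=A(d)\ge100$ so large that
\begin{equation}\label{eq:scales}
e^{20bR^2}\le\Lambda^{1/2},\qquad T^{d(d+6)\theta}\le\Lambda,\qquad\text{and, in case (b),}\quad T\le\Lambda^{1/2}.
\end{equation}
Smooth functions of the opinion are measured by $|\psi|_j=\sum_{i\le j}\sup_xe^{-bx^2}|\psi^{(i)}(x)|$.

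\subsection{The linearised operator}

Let $H$ be the space of complex functions $f\in L^2(M)$ with $\la M,f\ra=0$. We split $f=p(f)\,x+f^\perp$ orthogonally in $H$. For smooth $f$, $p(f)=\la M,f'\ra$.

Let $P_r$ be the Mehler operator of $m$. It is the conditional expectation between two jointly Gaussian variables of law $m$ and correlation $r$, and it multiplies the $n$-th Hermite polynomial by $r^n$. By Lemma \ref{lem:db}, for families of finite measures $U_\alpha$ and of functions $\Psi_\alpha$,
\begin{equation}\label{eq:dual}
\sum_{\alpha,\beta}J(\beta-\alpha)\la Q(U_\alpha,M)+Q(M,U_\beta),\Psi_\alpha\ra=\sum_\alpha\la U_\alpha,(\cA\Psi)_\alpha\ra,
\end{equation}
where
$$(\cA\Psi)_\alpha=\nu\big[(P_{r_1}-1)\Psi_\alpha+(P_{r_2}-P_\theta)(J*\Psi)_\alpha\big].$$
For $k\in[-\pi,\pi]^d$, let $\cA_k$ be obtained by replacing $J*$ with $\hat J(k)=\sum_zJ(z)e^{ik\cdot z}$. It is a bounded self-adjoint operator on $H$, and we put $\cE_k(f)=-\la f,\cA_kf\ra_M$. The symbol $\omega(k)=1-\hat J(k)=D|k|^2+O(|k|^4)$ is comparable to $|k|^2$, and
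\begin{equation}\label{eq:Ax}
\cA_kx=-\omega(k)\,\gamma(1-\theta)\,\nu x .
\end{equation}

\begin{lemma}\label{lem:coer}
\begin{itemize}
\item[i)] For $f\in H$, $\ \cE_k(f)\ge c\big(\|f^\perp\|_m^2+|k|^2|p(f)|^2\big)\ge c'|k|^2\|f\|_m^2$.
\item[ii)] If $f,g\in H$, $p(g)=0$ and $|g|\le\la x\ra$, then $|\la g,f\ra_M|\le C\,\cE_k(f)^{1/2}$.
\item[iii)] Let $\mathsf P=P_{r_1}+P_{r_2}+P_\theta$. If $0\le w\le w_0+\mathsf Pw$, then for $2\le q<\infty$ we have $\|w\|_{L^q(m)}\le C(\|w_0\|_{L^q(m)}+\|w\|_m)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f_n$ are the coefficients of $f$ in the orthonormal Hermite basis of $L^2(m)$, then
$$\cE_k(f)=\bar\nu\sum_{n\ge1}\big[1-r_1^n-\hat J(k)(r_2^n-\theta^n)\big]|f_n|^2.$$
For $n=1$ the bracket equals $\gamma(1-\theta)\omega(k)$. For $n\ge2$ it is at least $1+\theta^n-r_1^n-r_2^n$. This quantity tends to $1$. It is positive by strict convexity, because $r_1+r_2=1+\theta$ and $r_1,r_2\in(\theta,1)$.

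Since $\theta<1$, we have $\int\la x\ra^2M^2/m<\infty$. The functionals $\la M,\cdot\ra$ and $p$ are therefore bounded on $L^2(m)$. The map $f\mapsto f-\la M,f\ra-p(f)x$ is then bounded on $L^2(m)$ and kills affine functions, which gives i). Statement ii) follows from $\la g,f\ra_M=\la g,f^\perp\ra_M$ and the Cauchy--Schwarz inequality.

By Nelson's theorem \cite{Ne}, $P_r$ is a contraction from $L^q(m)$ to $L^{1+(q-1)/r^2}(m)$. Finitely many applications give iii).
\end{proof}

For a family $\Psi_\alpha=p_\alpha x+\psi_\alpha$, with $\psi_\alpha=\Psi_\alpha^\perp$, we put
$$\sn_j^\alpha=|p_\alpha|+|\psi_\alpha|_j,\qquad\sn_j=\sum_\alpha\sn_j^\alpha,\qquad
\sd_j=\|\nabla p\|_{\ell^1}+\sum_\alpha|\psi_\alpha|_j,$$
where $\nabla$ is the lattice gradient. We consider two kinds of labels $\fa$, each with an initial datum:
\begin{itemize}
\item $\fa=(\alpha,\xi)$ with $\xi\in\R$ and $\la\fa\ra=\la\xi\ra$. The datum is $(e^{i\xi x}-\la M,e^{i\xi x}\ra)^\perp$ at site $\alpha$ and zero elsewhere.
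\item $\fa=(\alpha,z)$ with $z\in\operatorname{supp}J$ and $\la\fa\ra=1$. The datum is $(\one_{\alpha+z}-\one_\alpha)\,x$.
\end{itemize}
Let $\Psi^\fa(t)$ be the image of this datum under $e^{t\cA}$.

\begin{lemma}[Linear estimates]\label{lem:lin}
For every $j$,
$$\int_0^T\sd_j(\Psi^\fa(t))\,dt+\Big(\int_0^T\sn_j(\Psi^\fa(t))^2dt\Big)^{1/2}+\sup_{t\le T}\sn_j(\Psi^\fa(t))\le C\Lambda\la\fa\ra^{j+1}.$$
\end{lemma}

\begin{proof}
Periodisation decreases $\sn_j$ and $\sd_j$. We may therefore work on $\Z^d$, with the label at the origin.

\medskip\noindent
{\bf Step 1: decay in $L^2$.} The Fourier transform in $\alpha$ of $\Psi^\fa(t)$ is $f_t=e^{t\cA_k}f_0$, and $|f_0|\le C\la x\ra$ uniformly in $\xi$. By Lemma \ref{lem:coer} i) and ii), both kinds of data satisfy $|\la f_0,g\ra_M|\le C\cE_k(g)^{1/2}$ for all $g\in H$. The spectral theorem gives
\begin{equation}\label{eq:spec}
\cE_k(e^{t\cA_k}g)\le C(1+t)^{-1}\|g\|_M^2 .
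\end{equation}
By duality, $\|f_t\|_M^2\le C(1+t)^{-1}$.

The function $w=\sup_{t\le T}|f_t|$ satisfies $\|w\|_m\le CT$, by integrating $\partial_tf_t$. Duhamel's formula with respect to $e^{-t\nu}$ gives $w\le C\la x\ra+\mathsf Pw$. Lemma \ref{lem:coer} iii) then yields $\|w\|_{L^4(M)}\le C\|w\|_{L^8(m)}\le CT$.

Take $\lambda=T^{-(d+6)\theta}$. The set $\{\nu<\lambda\}$ has $M$-measure at most $C\lambda^{1/\theta}$. Splitting the norm along this set gives
$$\|f_t\|_M^2\le C(\lambda|k|^2)^{-1}\cE_k(f_t)+CT^{-1-d/2}.$$
We integrate $\frac d{dt}\|f_t\|_M^2=-2\cE_k(f_t)$ from $t/2$ to $t$ and obtain
$$\|f_t\|_M^2\le C(1+t)^{-1}e^{-c\lambda|k|^2t}+CT^{-1-d/2}.$$
Now integrate in $k$. By \eqref{eq:spec} and Lemma \ref{lem:coer} i),
\begin{equation}\label{eq:l2}
\sum_\alpha\|\Psi_\alpha\|_M^2+(1+t)\sum_\alpha\big(\|\psi_\alpha\|_m^2+|\nabla p_\alpha|^2\big)\le C\lambda^{-d/2}(1+t)^{-1-d/2}.
\end{equation}

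\noindent
{\bf Step 2: summation over the lattice.} The operator $\nu(P_{r_2}-P_\theta)$ is bounded and non-negative on $H$. For $|\vartheta|\le1$ we have $\operatorname{Re}\hat J(k+i\vartheta)\le1+C|\vartheta|^2$. Hence $\|e^{t\cA_{k+i\vartheta}}\|\le e^{C|\vartheta|^2t}$. Shifting the contour in the inverse Fourier transform, with $|\vartheta|=(1+t)^{-1/2}$, gives $\|\Psi_\alpha(t)\|_M\le Ce^{-|\alpha|/\sqrt{1+t}}$.

The sites with $|\alpha|\ge C\sqrt{1+t}\,\log L$ thus contribute $O(T^{-2})$ to the $\ell^1$ norms. On the other sites we use Cauchy--Schwarz and \eqref{eq:l2}. Since $\lambda^{-d/4}\le\Lambda^{1/4}$,
\begin{equation}\label{eq:l1}
\|p\|_{\ell^1}\le\frac{C\Lambda^{1/3}}{\sqrt{1+t}},\qquad
\int_0^T\Big(\|\nabla p\|_{\ell^1}+\|\dot p\|_{\ell^1}+\sum_\alpha\|\psi_\alpha\|_m\Big)dt\le C\Lambda^{1/2}.
\end{equation}
Here $\dot p_\alpha=p((\cA\Psi)_\alpha)$ is controlled by the other two terms, thanks to \eqref{eq:Ax}.

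\medskip\noindent
{\bf Step 3: pointwise bounds.} We have
\begin{equation}\label{eq:duh}
\psi_\alpha(t)=e^{-t\nu}\psi_\alpha(0)+\int_0^te^{-(t-s)\nu}\big[\nu F_\alpha(s)-\dot p_\alpha(s)x\big]ds,
\end{equation}
with $F_\alpha=P_{r_1}\psi_\alpha+(P_{r_2}-P_\theta)(J*\psi)_\alpha+\gamma(1-\theta)(J*p-p)_\alpha x$.
Let now $w=\sum_\alpha\int_0^T|\psi_\alpha|\,dt$. By \eqref{eq:l1} and \eqref{eq:duh},
$$\|w\|_m\le C\Lambda^{1/2},\qquad w\le C\la x\ra w_1+\mathsf Pw,\qquad w_1:=\Lambda^{1/2}\min(T,1/\nu).$$
Take $q=1/\theta$ in case (a) and $q=2A$ in case (b). In both cases
$$\|\la x\ra w_1\|_{L^q(m)}\le C\Lambda,\qquad w_1\le C\Lambda e^{bx^2/2},\qquad m^{-1/q}\le Ce^{bx^2/2}.$$
In case (a) this holds because $\nu^{-q}m$ is a multiple of $\nu$ and $\theta/\sigma^2=1-\theta$. In case (b) it holds because $w_1\le\Lambda$. Lemma \ref{lem:coer} iii) gives $\|w\|_{L^q(m)}\le C\Lambda$.

The kernel of $P_r$ with respect to $m(dy)$ has integral one and is at most $C/m(x)$. Each of its $x$-derivatives is the kernel times a polynomial in $y-rx$. H\"older's inequality therefore yields, for $r\in\{r_1,r_2,\theta\}$,
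$$\sum_\alpha\int_0^T|\partial_x^iP_r\psi_\alpha(x)|\,dt\le Cm(x)^{-1/q}\|w\|_{L^q(m)}\le C\Lambda e^{bx^2/2}.$$
We differentiate \eqref{eq:duh} in $x$, using $|\partial_x^i\nu|\le C\la x\ra^i\nu$ and $|\partial_x^ie^{-t\nu}|\le C\la x\ra^ie^{-t\nu/2}$. This gives
$$\int_0^T\sum_\alpha|\partial_x^i\psi_\alpha|\,dt+\sup_{t\le T}\sum_\alpha|\partial_x^i\psi_\alpha|\le C\Lambda\la\fa\ra^i\la x\ra^{i+1}e^{bx^2/2}.$$
Finally $|\psi|_j\le C\sum_{i\le j+1}\int\la x\ra e^{-bx^2}|\psi^{(i)}|\,dx$. Together with \eqref{eq:l1}, this proves the lemma.
\end{proof}

\subsection{Expansion of the generator}

We truncate the process. The initial opinions are conditioned on $|x_i|\le R/2$, and encounters with $\max(|\eta|,|\eta_*|)>R$ are discarded. The total encounter rate is at most $NL^d$. So the truncated and the original process can be coupled to agree on $[0,T]$ outside an event of probability $C\epsilon$. Until the proof of Theorem \ref{thm:main} we work with the truncated process, whose generator we call $\cG$.

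For $i$ in city $\alpha$, put $y_i=x_i-\varphi_\alpha$. Let $\mu_\alpha$ be the empirical measure of these $y_i$, and let $u_\alpha=\mu_\alpha-M$. The measure $u_\alpha$ kills affine functions. We define
$$Z(\Psi)=\sum_\alpha\big(p_\alpha\varphi_\alpha+\la u_\alpha,\psi_\alpha\ra\big),\qquad Z_\fa^s=Z(\Psi^\fa(s)),$$
and we call $s$ the \emph{age} of $Z^s_\fa$. At age zero,
$$Z^0_{(\alpha,\xi)}=\la u_\alpha,e^{i\xi x}\ra,\qquad Z^0_{(\alpha,z)}=\varphi_{\alpha+z}-\varphi_\alpha.$$
Local equilibrium is described by the translation invariant set of configurations
$$\Omega=\big\{|y_i|\le R\text{ for all }i,\quad|Z_\fa^0|\le\delta\la\fa\ra^8\text{ for all }\fa\big\}.$$
Let $\tau$ be the exit time from $\Omega$.

A \emph{monomial} of degree $n\ge0$ is a product $\Pi=\prod_{i=1}^nZ_{\fa_i}^{s_i}$, and we put $\la\Pi\ra=\prod_i\la\fa_i\ra$. Given a function $O$ of the configuration, consider the representations $O=\int\Pi\,\varrho(d\Pi)+E$ valid on $\Omega$. Here $\varrho$ is a deterministic complex measure on monomials of age zero and degree at most $n$. We set
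$$[O]_{n,l}=\inf\Big\{\int\delta^{\deg\Pi}\la\Pi\ra^l\,|\varrho|(d\Pi)+L^{d/2}\sup_\Omega|E|\Big\}.$$

Write $\Delta$ for the increment in an encounter. Let $\cR(\Psi)=\cG Z(\Psi)-Z(\cA\Psi)$. Let $\Theta(\Psi^1,\dots,\Psi^r)$ be the integral of $\prod_i\Delta Z(\Psi^i)$ over all possible encounters, weighted by their rates.

\begin{lemma}\label{lem:gen}
\begin{itemize}
\item[i)] On $\Omega$ we have $|\cR(\Psi)|\le C\Lambda N^{-1/2}\sd_7(\Psi)$, and an encounter between cities $\alpha$ and $\beta$ has $|\Delta Z(\Psi)|\le C\Lambda N^{-1}(\sn_1^\alpha+\sn_1^\beta)$.
\item[ii)] For every $r\ge2$ there is $n$ with the following property. For every $l$ there is $j$ such that
$$[\cR(\Psi)]_{n,l}\le C\Lambda\delta^2\,\sd_j(\Psi),\qquad[\Theta(\Psi^1,\dots,\Psi^r)]_{n,l}\le C\Lambda^rN^{1-r}\prod_i\sn_j(\Psi^i).$$
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: a formula for $\cR$.} In an encounter of $i\in\alpha$ with $j\in\beta$, put $y=y_i$, $y_*=y_j$ and $g=\varphi_\beta-\varphi_\alpha$. The mean of a city $\alpha'$ moves by $s_{\alpha'}=(h\one_{\alpha'=\alpha}+h_*\one_{\alpha'=\beta})/N$. Therefore
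\begin{equation}\label{eq:jump}
\begin{split}
N\Delta Z(\Psi)={}&p_\alpha h+\psi_\alpha(y+h-s_\alpha)-\psi_\alpha(y-s_\alpha)\\
&+p_\beta h_*+\psi_\beta(y_*+h_*-s_\beta)-\psi_\beta(y_*-s_\beta)\\
&+N\sum_{\alpha'}\la\mu_{\alpha'},\psi_{\alpha'}(\cdot-s_{\alpha'})-\psi_{\alpha'}\ra .
\end{split}
\end{equation}
On $\Omega$ all arguments lie in $[-3R,3R]$, so \eqref{eq:scales} gives the bound on $\Delta Z$. Since $\la M,\psi_\alpha'\ra=0$, Taylor's formula gives
\begin{equation}\label{eq:jump2}
\begin{split}
N\Delta Z(\Psi)={}&\Psi_\alpha(y+h)-\Psi_\alpha(y)-h\la u_\alpha,\psi_\alpha'\ra\\
&+\Psi_\beta(y_*+h_*)-\Psi_\beta(y_*)-h_*\la u_\beta,\psi_\beta'\ra+O\big(\Lambda N^{-1}(|\psi_\alpha|_2+|\psi_\beta|_2)\big).
\end{split}
\end{equation}
Integrating over encounters means applying
\begin{equation}\label{eq:count}
\frac N{1+\iota}\sum_{\alpha,\beta}J(\beta-\alpha)\iint G(y-y_*-g)\,\E\big[\,\cdot\,;|\eta|,|\eta_*|\le R\big]\,\mu_\alpha(dy)\mu_\beta(dy_*)
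\end{equation}
and subtracting the diagonal terms $i=j$. The latter have the same form with a single integration and without the factor $N$.

Put $Q_{\alpha\beta}(f)=\iint K_f(y,y_*+g)\,\mu_\alpha(dy)\mu_\beta(dy_*)$. We substitute $\mu=M+u$ and expand in $(u_\alpha,u_\beta,g)$. The constant term vanishes, and the linear term is $\la Q(u_\alpha,M)+Q(M,u_\beta-gM'),f\ra$. The remainder is
\begin{equation}\label{eq:q}
\begin{split}
q_{\alpha\beta}(f)={}&\la u_\alpha\otimes u_\beta,K_f^g\ra+\la u_\alpha\otimes M+M\otimes u_\beta,K_f^g-K_f\ra\\
&+\la M\otimes M,K_f^g-K_f-g\,\partial_2K_f\ra,
\end{split}
\end{equation}
where $K_f^g(y,y_*)=K_f(y,y_*+g)$.

Translation invariance in the opinion gives $Q(M',M)+Q(M,M')=0$. So the linear term equals $\la Q(U_\alpha,M)+Q(M,U_\beta),f\ra$ with $U_\alpha=u_\alpha-\varphi_\alpha M'$. Note also that $Z(\Psi)=\sum_\alpha\la U_\alpha,\Psi_\alpha\ra$.

For $f(x)=x$ the kernel $K_f$ is antisymmetric. Hence $Q_{\alpha\beta}(x)$, its linear term and $q_{\alpha\beta}(x)$ are all antisymmetric in $(\alpha,\beta)$. From \eqref{eq:dual} and \eqref{eq:jump2} we get
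\begin{equation}\label{eq:R}
\cR(\Psi)=\sum_{\alpha,\beta}J(\beta-\alpha)\Big[\frac{p_\alpha-p_\beta}2\,q_{\alpha\beta}(x)+q_{\alpha\beta}(\psi_\alpha)-Q_{\alpha\beta}(x)\la u_\alpha,\psi_\alpha'\ra\Big]+\cR_1+\cR_2 .
\end{equation}
The term $\cR_1$ collects the Taylor remainder in \eqref{eq:jump2} and the diagonal terms. It does not involve $p$, because $h$ and $h_*$ are centred on the diagonal, and $|\cR_1|\le C\Lambda N^{-1}\sd_2$.

The term $\cR_2$ comes from the truncation of the noise. This truncation is symmetric, so it multiplies $\sum J(\beta-\alpha)p_\alpha Q_{\alpha\beta}(x)$ by a constant $1+O(\epsilon^2)$. Antisymmetry and a Gaussian tail bound then give $|\cR_2|\le C\epsilon\,\sd_1$.

\medskip\noindent
{\bf Step 2: Fourier representation.} Suppose that all $|y_i|\le R$, and integrate a smooth function of $n'$ variables against a product of measures $\mu$ or $u$. We cut the function off smoothly between $R$ and $R+1$ in each variable. This changes nothing if only the measures $\mu$ occur. When $u$ occurs, our functions are bounded by $Be^{8b|y|^2}$ for some $B$, and the error from the tails of $M$ is $O(\epsilon B)$.

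Fourier inversion now expresses the integral through
$$\la u_\alpha,e^{i\xi x}\ra=Z^0_{(\alpha,\xi)}\quad\text{and}\quad\la\mu_\alpha,e^{i\xi x}\ra=e^{-\sigma^2\xi^2/2}+Z^0_{(\alpha,\xi)}.$$
The coefficient is at most $CR^{n'}\prod_i\la\xi_i\ra^{-j_i}$ times the supremum, on the support of the cutoff, of the derivatives of order at most $j_i$ in the $i$-th variable.

We record one consequence. Suppose that $K(y,y_*+g)$ and its derivatives up to order $20$ are bounded by $Be^{8b(y^2+y_*^2)}$ for $|g|\le1$. Then on $\Omega$,
\begin{equation}\label{eq:LLN}
\iint K(y,y_*+g)\,\mu_\alpha(dy)\mu_\beta(dy_*)=\la M\otimes M,K\ra+O(\Lambda\delta B).
\end{equation}

\noindent
{\bf Step 3: the bounds.} The noise smooths the gain term. So for all $i,i'$ and $|g|\le1$,
$$|\partial_1^i\partial_2^{i'}K_\psi^g|\le C|\psi|_i\,e^{4b(y^2+y_*^2)}.$$
On $\Omega$ we have $|Z^0_{(\alpha,\xi)}|\le\min(2,\delta\la\xi\ra^8)\le2\delta^{1/2}\la\xi\ra^4$. We use this last bound, with six derivatives, for $u_\alpha$ in \eqref{eq:q} and in $\la u_\alpha,\psi_\alpha'\ra$. For the other factors $u$ we use $\delta\la\xi\ra^8$ with ten derivatives, and we use $|g|\le\delta$. The sum in \eqref{eq:R} is then at most $C\Lambda\delta^{3/2}\sd_7$. Since $\delta^{3/2}=N^{-1/2}$, this proves i).

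For ii) we use Step 2 with $l+2$ derivatives in each variable. We also expand in $g$, which is itself one of the $Z_\fa^0$, to a fixed order $n_0$ such that $L^{d/2}\delta^{n_0}\le\delta^2$. The Taylor remainder, the cutoff errors and $\cR_2$ go into $E$. Every monomial arising from the sum in \eqref{eq:R} has degree at least two, which gives the factor $\delta^2$.

By \eqref{eq:jump} and \eqref{eq:count}, $N\cR_1$ and $N^{r-1}\Theta$ are sums over pairs of cities of integrals of smooth kernels, depending smoothly on $g$, against at most $r+2$ measures $\mu$. On the support of the cutoff, the derivatives of these kernels up to any given order are bounded, for some $j$, by
$$C\Lambda^{1/2}(|\psi_\alpha|_j+|\psi_\beta|_j)\quad\text{and}\quad C\prod_i\Lambda^{1/2}(\sn_j^\alpha+\sn_j^\beta)(\Psi^i)$$
respectively. Summing over $\alpha,\beta$ gives ii), with $n=n_0+r+2$.
\end{proof}

\subsection{Persistence of local equilibrium}

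We write $O(t)$ for the value of an observable $O$ at time $t$.

\begin{lemma}\label{lem:apriori}
We have $\mathbb P(\tau\le T)\le C\epsilon$. For $2\le q<\infty$ and $s+t\le T$,
\begin{equation}\label{eq:mom}
\|Z_\fa^s(t)\one_{t<\tau}\|_q\le C\Lambda^2N^{-1/2}\la\fa\ra^8 .
\end{equation}
For $t=0$ the indicator can be omitted.
\end{lemma}

\begin{proof}
{\bf Moments.} At time $0$, independence gives $\|\varphi_\alpha\|_q\le CN^{-1/2}$ and $\|Z^0_{(\alpha,\xi)}\|_q\le C\la\xi\ra N^{-1/2}$. By the Fourier representation,
\begin{equation}\label{eq:init}
\|p\,\varphi_\alpha(0)+\la u_\alpha(0),\psi\ra\|_q\le C\Lambda N^{-1/2}(|p|+|\psi|_3).
\end{equation}
Apply Dynkin's formula to $t'\mapsto Z_\fa^{s+t-t'}(t')$, stopped at $\tau$. On $\{t<\tau\}$ it reads
\begin{equation}\label{eq:dyn}
Z_\fa^s(t)=Z_\fa^{s+t}(0)+\int_0^t\cR\big(\Psi^\fa(s+t-t')\big)(t')\,dt'+\text{martingale}.
\end{equation}
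By Lemmas \ref{lem:lin} and \ref{lem:gen}, the first two terms obey \eqref{eq:mom}. The martingale has jumps at most $C\Lambda^2\la\fa\ra^2/N$ and predictable bracket at most $C\Lambda^4\la\fa\ra^4/N$. By the Burkholder--Rosenthal inequality, its $L^q$ norm is controlled by the first bound plus the square root of the second. This proves \eqref{eq:mom}.

\medskip\noindent
{\bf No exit through the variables $Z_\fa^0$.} Divide $[0,T]$ into intervals of length $\epsilon^2$. Outside probability $C\epsilon$, none of them contains two encounters. The variable $Z^0_{(\alpha,\xi)}$ is bounded by $2$, so only $|\xi|\le N$ matters. It is $CR$-Lipschitz in $\xi$ as long as all $|y_i|\le R$.

We apply \eqref{eq:mom}, with $q$ large, on a net whose size is polynomial in $N$. Outside probability $C\epsilon$, we get $|Z_\fa^0|\le\frac12\delta\la\fa\ra^8$ for all $\fa$, at time $0$ and at all grid times before $\tau$. One encounter changes $Z_\fa^0$ by at most $C\Lambda\la\fa\ra/N$. On this event, an exit before $T$ can only happen through $|y_i|>R$.

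\medskip\noindent
{\bf Confinement of the opinions.} By symmetry it suffices to treat $y_i>R$. Put
$$a=\frac{\sqrt{\log N}}{2\sigma},\qquad w(y)=e^{ay},\qquad W_\alpha=\la\mu_\alpha,w\ra,\qquad W=\sum_\alpha W_\alpha .$$
In an encounter, the recentring multiplies $W_\alpha$ by $e^{-as_\alpha}$. Hence, on $\Omega$,
$$\Delta W_\alpha\le\Big(-as_\alpha+\frac{Ca^2R^2}{N^2}\Big)W_\alpha+\frac1N\sum\Big(2w(y+h)-\frac12w(y)\Big),$$
where the sum runs over the agents of $\alpha$ that move and $h$ denotes their displacement.

By \eqref{eq:LLN}, $\cG\varphi_\alpha=O(\Lambda\delta)$, so the first term contributes at most $Ca\Lambda\delta\,W_\alpha$ to $\cG W_\alpha$. By \eqref{eq:LLN} again, an agent at $y$ moves at rate $\nu(y)+O(\Lambda\delta)$. If its partner has opinion $\varphi_\alpha+y'$, then
$$\E\,w(y+h)\le e^{a^2\Sigma^2/2}\,w(y)^{1-\gamma}w(y')^\gamma .$$
We have $\Sigma^2\le\min(\frac12,2\gamma)\sigma^2$, and in particular $e^{a^2\Sigma^2/2}\le N^{1/16}$. Let $Y_0=\sigma\sqrt{\log N}+2$ and $Y_1=Y_0+a\sigma^2+1$. There are three possibilities.
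\begin{itemize}
\item If $y'\le Y_0$ and $y\ge Y_1$, the last bound is at most $e^{-\gamma a}w(y)=o(1)\,w(y)$.
\item If $y'\le Y_0$ and $y\le Y_1$, it is at most $N^{1/16}w(Y_1)=N^{13/16}e^{3a}=o(N)$.
\item The partners with $y'>Y_0$ form a fraction at most $CR\delta$ of any neighbouring city $\beta$. This follows from the Fourier representation applied to a smooth step function. By H\"older's inequality, they contribute at most $CN^{1/16}(R\delta)^{1/2}W_\alpha^{1-\gamma}W_\beta^\gamma$, which is $o(N^{-1/10})(W_\alpha+W_\beta)$.
\end{itemize}
Altogether, on $\Omega$,
$$\cG W\le NL^d+\sum_\alpha\big\la\mu_\alpha,(N^{-1/10}-\nu/8)\,w\big\ra\le NL^d+W/T.$$
The last inequality follows from \eqref{eq:scales}. In case (a), $\nu\ge c/\Lambda$ on $[-R,R]$. In case (b), $T\le N^{1/10}$.

Since $\E W(0)\le NL^d$, we get $\E W(T\wedge\tau)\le CNL^dT$. An exit through $y_i>R$ forces $W\ge e^{aR}/N=(NL)^{A_1/2}/N$. By Markov's inequality it has probability at most $C\epsilon$.
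\end{proof}

\subsection{Boltzmann--Gibbs principle}

Fix a non-zero $k\in\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$. For an observable $O$ with lattice translates $O_\alpha$, put
$$\widehat O=L^{-d/2}\sum_\alpha e^{-ik\cdot\alpha}O_\alpha .$$
The triangle inequality loses a factor $L^{d/2}$ in this sum. The next result removes it.

\begin{proposition}\label{prop:BG}
For every $n$ there are $C$ and $l$ such that, for every monomial $\Pi$ of degree $n$ whose ages are at most $T-t$,
$$\|\widehat\Pi(t)\one_{t<\tau}\|_2\le C\la\Pi\ra^l\delta^n .$$
Consequently, for some $j$ and all $t\le T$,
\begin{equation}\label{eq:BG}
\|\widehat{\cR(\Psi)}(t)\one_{t<\tau}\|_2\le C\Lambda\delta^2\,\sd_j(\Psi).
\end{equation}
\end{proposition}

\begin{proof}
Degree zero is trivial, because $\widehat1=0$. For $S\ge1$, let $\mathrm H(S)$ be the first assertion, for all $n$, with an extra factor $S$ on the right. By \eqref{eq:mom} and H\"older's inequality, $\|\Pi(t)\one_{t<\tau}\|_q\le C\la\Pi\ra^8\delta^n$. So $\mathrm H(L^{d/2})$ holds. As $L^{d/2}$ is at most a fixed power of $N$, it suffices to show that $\mathrm H(S)$ implies $\mathrm H(1+SN^{-1/4})$.

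Assume $\mathrm H(S)$. Below, $\lesssim$ hides a constant and a power of $\la\Pi\ra$. By the definition of $[O]_{n',l}$, for every $n'$ there is $l$ such that
\begin{equation}\label{eq:PO}
\|\widehat{\Pi O}(t)\one_{t<\tau}\|_2\lesssim S\,\delta^{\deg\Pi}\,[O]_{n',l}.
\end{equation}
Let $\Pi=\prod_{i=1}^nZ_{\fa_i}^{s_i}$. For $0\le s\le t$, put $\Psi^i=\Psi^{\fa_i}(s_i+t-s)$ and $\Pi_s=\prod_iZ(\Psi^i)$. The linear part of the generator cancels against $\partial_s$, and
$$B_s:=(\partial_s+\cG)\Pi_s=\sum_i\cR(\Psi^i)\prod_{i'\ne i}Z(\Psi^{i'})+\sum_{|I|\ge2}\Theta(\Psi^i,i\in I)\prod_{i'\notin I}Z(\Psi^{i'}).$$
On $\{t<\tau\}$, the variable $\widehat\Pi(t)$ is the sum of $\widehat\Pi_0(0)$, of $\int_0^t\widehat B_s(s)\,ds$, and of a martingale stopped at $\tau$.

\medskip\noindent
{\bf Drift.} At time $s$ all ages are at most $T-s$, so \eqref{eq:PO} applies. By Lemma \ref{lem:lin}, $\int_0^t\sd_j(\Psi^i)\,ds\lesssim\Lambda$, and $\int_0^t\prod_{i\in I}\sn_j(\Psi^i)\,ds\lesssim\Lambda^{|I|}$ for $|I|\ge2$. By Lemma \ref{lem:gen} ii), the drift has $L^2$ norm on $\{t<\tau\}$
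$$\lesssim S\delta^n\Big[\Lambda^2\delta+\sum_{r=2}^nN\Big(\frac{\Lambda^2}{N\delta}\Big)^r\Big]\lesssim SN^{-1/4}\delta^n .$$

\noindent
{\bf Martingale.} Consider an encounter between cities $\beta$ and $\beta'$ before $\tau$. It changes the translate by $\alpha$ of $Z(\Psi^i)$ by at most $C\Lambda N^{-1}(\sn_1^{\beta-\alpha}+\sn_1^{\beta'-\alpha})(\Psi^i)$, which is $\lesssim\delta$. We expand the product and sum over $\alpha$. The supremum of $|\Delta\widehat\Pi_s|$ over these encounters then has $L^2$ norm on $\{s<\tau\}$
$$\lesssim L^{-d/2}\Lambda N^{-1}\delta^{n-1}\sum_i\sn_1(\Psi^i).$$
There are $O(L^d)$ interacting pairs of cities, each with rate at most $N$. So the martingale has second moment $\lesssim\Lambda^4N^{-1}\delta^{2n-2}\le\delta^{2n}$.

\medskip\noindent
{\bf Initial term.} It is centred, because the initial law is translation invariant and $k\ne0$. The cities are independent at time $0$. By the Efron--Stein inequality, its variance is at most the sum over $\beta$ of the mean square change caused by resampling city $\beta$.

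By \eqref{eq:init}, this resampling changes the translate by $\alpha$ of $Z(\Psi^i)$ by at most $C\Lambda N^{-1/2}\sn_3^{\beta-\alpha}(\Psi^i)$ in every $L^q$. So it changes $\widehat\Pi_0(0)$ by $\lesssim L^{-d/2}\Lambda^2N^{-1/2}\delta^{n-1}$ in $L^2$. The variance is therefore $\lesssim\delta^{2n}$.

\medskip
This proves $\mathrm H(1+SN^{-1/4})$, and hence $\mathrm H(1)$. Finally, \eqref{eq:BG} follows from Lemma \ref{lem:gen} ii) and \eqref{eq:PO} with $\Pi=1$ and $S=1$.
\end{proof}

\subsection{Derivation of the Edwards--Wilkinson equation}

Write $\hat\varphi(k,t)=L^{-d/2}\sum_\alpha e^{-ik\cdot\alpha}\varphi_\alpha(t)$. The main theorem concerns the original, untruncated process.

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $A=A(d)$ with the following property. Consider the model of Section \ref{sec:frame} with $0<\Sigma<\Sigma_c$ and independent initial opinions of law $M$. Let $L\to\infty$ with $N\ge L^{A\Sigma/\Sigma_c}$.
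\begin{itemize}
\item[i)] With probability tending to one, for all $t\le L^3$, all cities $\alpha$ and all $\xi\in\R$,
$$\Big|\frac1N\sum_{j\in\alpha}e^{i\xi(x_j(t)-\varphi_\alpha(t))}-e^{-\sigma^2\xi^2/2}\Big|\le N^{-1/3}(1+|\xi|)^8.$$
\item[ii)] The finite-dimensional distributions of $\Phi^L(t,\chi)$ converge to those of the solution of \eqref{eq:EW}--\eqref{eq:const}. If $t_L\to\infty$ with $t_L\le L$, then $\Phi^L(t_L,\cdot)$, tested against functions of mean zero, converges in the same sense to the Gaussian free field of covariance $\frac\Gamma{2C_s}(-\Delta)^{-1}$.
\item[iii)] Uniformly in $k\ne0$ and $t\le L^3$,
$$N\,\E|\hat\varphi(k,t)|^2=\Gamma\,\frac{1-e^{-2c_0\omega(k)t}}{2c_0\omega(k)}+O\Big(\frac1{|k|}+\frac{N^{-1/7}}{|k|^2}\Big).$$
\end{itemize}
\end{theorem}

\begin{proof}
Statement i) follows from Lemma \ref{lem:apriori} and the coupling.

Let $\cM(k,\cdot)$ be the martingale part of $\hat\varphi(k,\cdot\wedge\tau)$ for the truncated process. Put
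$$I(k,t)=\int_0^te^{-c_0\omega(k)(t-s)}\,d\cM(k,s).$$
We claim that for $k\neq0$ and $t\le T$,
\begin{equation}\label{eq:key}
\|\hat\varphi(k,t)-I(k,t)\|_2\le CN^{-1/2}\big(1+N^{-1/7}/|k|\big).
\end{equation}
For $k=0$ we claim the bound $CN^{-1/2}$.

\medskip\noindent
{\bf Step 1: the exceptional event.} For every $r$, the quantity $G(x_i-x_j)\,\E|h|^r$ is bounded. The total variation of each opinion on $[0,T]$ thus has $L^4$ norm at most $CT$, for either process. Hence $\|\hat\varphi\|_4+\|I\|_4\le CL^{d/2}T$. The event that $\tau\le T$ or that the coupling fails contributes at most $CL^{d/2}T\epsilon^{1/4}\le CN^{-1/2}$ to \eqref{eq:key}. We work on its complement.

For $k=0$ the drift vanishes by antisymmetry, and the claim follows. From now on $k\ne0$.

\medskip\noindent
{\bf Step 2: the slow mode.} Let $v_s=e^{s\cA_k}x$ and $\tilde v_s=v_s-e^{-c_0\omega s}x$, where $\omega=\omega(k)$. By \eqref{eq:Ax},
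$$\partial_s\tilde v=\cA_k\tilde v+\omega e^{-c_0\omega s}\big(c_0-\gamma(1-\theta)\nu\big)x .$$
The source is orthogonal to $x$ in $H$, because $\gamma\bar\nu(1-\theta)/(1+\theta)=c_0$. Lemma \ref{lem:coer} ii) then gives $\frac d{ds}\|\tilde v\|_M^2+\cE_k(\tilde v)\le C\omega^2e^{-2c_0\omega s}$. By Lemma \ref{lem:coer} i),
\begin{equation}\label{eq:slow}
\int_0^\infty\big(\|\tilde v_s\|_m^2+|p(\tilde v_s)|^2\big)ds\le C .
\end{equation}

Choose a unit vector $z$ with $|e^{ik\cdot z}-1|\ge c|k|$, and let $\fa=(0,z)$. Then $\sum_\beta e^{ik\cdot\beta}\Psi_\beta^\fa(s)=(e^{ik\cdot z}-1)v_s$. It follows that
\begin{equation}\label{eq:vperp}
|v_s^\perp|_j\le C|k|^{-1}\sn_j(\Psi^\fa(s)),\qquad\widehat{Z_\fa^s}=(e^{ik\cdot z}-1)\,Y(v_s),
\end{equation}
where $Y(f)=L^{-d/2}\sum_\alpha e^{-ik\cdot\alpha}\big(p(f)\varphi_\alpha+\la u_\alpha,f^\perp\ra\big)$.

\medskip\noindent
{\bf Step 3: proof of \eqref{eq:key}.} We apply $\widehat{\ \cdot\ }$ to \eqref{eq:dyn} at age zero and divide by $e^{ik\cdot z}-1$. This writes $\hat\varphi(k,t)$ as the sum of $Y(v_t)(0)$, a drift, and the martingale part of $s\mapsto Y(v_{t-s})(s)$.

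By \eqref{eq:BG} and Lemma \ref{lem:lin}, the drift has norm at most $C\Lambda^2\delta^2/|k|\le CN^{-1/2-1/7}/|k|$.

The second moment of $Y(v_t)(0)$ is the variance of the contribution of one city. With $\psi=v_t^\perp$, Taylor's formula writes this contribution as
$$\frac1N\sum_{i\in\alpha}v_t(x_i)-\varphi_\alpha\la u_\alpha,\psi'\ra+O(\Lambda|\psi|_2\,\varphi_\alpha^2).$$
The first term has variance at most $C\|v_t\|_M^2/N\le C/N$. By \eqref{eq:init} and \eqref{eq:vperp}, the others have norm at most $C\Lambda^2/(N|k|)$.

The martingale is $I(k,t)$ plus the martingale associated with $\tilde v$. We estimate the bracket of the latter from \eqref{eq:jump2} and \eqref{eq:count}. To do so we apply \eqref{eq:LLN} to the kernel $G(x-y)\,\E|\tilde v(x+\gamma(y-x)+\eta)-\tilde v(x)|^2$, whose $M\otimes M$ integral is at most $4\|\tilde v\|_m^2$. Since $\tilde v^\perp=v^\perp$, the bracket is at most
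$$\frac CN\int_0^t\big(\|\tilde v_s\|_m^2+|p(\tilde v_s)|^2+\Lambda\delta\,|v_s^\perp|_{20}^2\big)ds\le\frac CN\Big(1+\frac{\Lambda^3\delta}{|k|^2}\Big),$$
by \eqref{eq:slow}, \eqref{eq:vperp} and Lemma \ref{lem:lin}. As $\Lambda^3\delta\le N^{-2/7}$, this proves \eqref{eq:key}.

\medskip\noindent
{\bf Step 4: the noise.} The jumps of $\cM(k,\cdot)$ are $L^{-d/2}N^{-1}(e^{-ik\cdot\alpha}h+e^{-ik\cdot\beta}h_*)$. By \eqref{eq:count} and \eqref{eq:LLN}, for all $k,k'$ and $s<\tau$,
\begin{equation}\label{eq:bracket}
N\frac d{ds}\big\la\cM(k),\overline{\cM(k')}\big\ra_s=\Gamma\one_{k=k'}+O(|k|+|k'|+\Lambda\delta),\qquad\Gamma=\frac{\bar\nu\,\E(h+h_*)^2}{1+\iota}.
\end{equation}
Here the two opinions have the law of $(X,Y)$ in Lemma \ref{lem:db}. The expectation equals $2\Sigma^2$ if $\iota=1$, and $\gamma^2\kappa+\Sigma^2=\Sigma^2/(1-\gamma)$ if $\iota=0$. This is the value of $\Gamma$ in \eqref{eq:const}. It\^o's isometry, \eqref{eq:bracket} and \eqref{eq:key} give iii).

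For ii), take $k=2\pi n/L$ with $n$ in a fixed finite subset of $\Z^d$. The martingales $N^{1/2}L^{-1}\cM(k,L^2t)$ have jumps tending to zero uniformly, and their brackets converge in probability to $\Gamma t\one_{n=n'}$. Under these two conditions, the martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives joint convergence to Brownian motions with this covariance.

We have $L^2c_0\omega(k)\to4\pi^2C_s|n|^2$. After an integration by parts, $N^{1/2}L^{-1}I(k,L^2t)$ therefore converges to the $n$-th Fourier mode of \eqref{eq:EW}. By \eqref{eq:key}, it differs from the $n$-th mode of $\Phi^L$ by $O(L^{-1}+N^{-1/7})$ in $L^2$. This treats trigonometric polynomials $\chi$. By iii), all non-zero modes of $\Phi^L$ have uniformly bounded second moments, so the result extends to smooth $\chi$.

For the free field we apply the same argument on $[t_L-t_0,t_L]$. For $n\ne0$, earlier times contribute $O(e^{-ct_0})$ in $L^2$. We conclude by letting $t_0\to\infty$.
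\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
By translation invariance, the left-hand side equals
$$L^{-2}\sum_{k\ne0}e^{ik\cdot(\alpha-\beta)}N\,\E|\hat\varphi(k,t)|^2.$$
We insert Theorem \ref{thm:main} iii). The error terms sum to $O(1+N^{-1/7}\log L)=O(1)$. For $t\ge L^2$, so do the terms containing the exponential.

Next, $1/\omega(k)$ differs by a bounded function from $\big(2D\sum_i(1-\cos k_i)\big)^{-1}$. What remains is thus $\Gamma/(2C_s)$ times the mean-zero Green function of the discrete Laplacian on the torus. This function is classically $\frac1{2\pi}\log\frac L{1+|\alpha-\beta|}+O(1)$. Finally, $\Gamma/(2C_s)=(1-\gamma)^\iota\sigma^2/D$.
\end{proof}

\section{Conclusions}

We have shown that $\Sigma_c$ separates convergence from dispersion in the kinetic model. Throughout the cohesive phase, the agents generate an intention field that obeys the Edwards--Wilkinson equation and has logarithmic correlations in the plane. Detailed balance was used only at the kinetic level. For the agent system we used two structural facts instead: invariance under a common shift of the opinions, and antisymmetry of the flux. They are the reason why only gradients appear in \eqref{eq:R}, and they allow the hierarchy in Proposition \ref{prop:BG} to close.

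Our proofs need Gaussian noise and a Gaussian confidence kernel. Theorem \ref{thm:main} also needs cities of equal size and Gaussian initial opinions. We have not treated the non-symmetric rate of \cite{DLMT}, whose flux is not antisymmetric, and the optimal exponent in \eqref{eq:NL} is not known.

\section*{Data statement}
This work is theoretical and uses no data.

\end{document}
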